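\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}

\begin{document}

\title[A Short Proof of Decay for the Muskat Equation]{A Short Proof of the Large Time Decay Estimates for the Muskat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Patel and Strain on uniform bounds and optimal decay of the norms $\|f\|_{s}=\int|\xi|^{s}|\hat f(\xi)|\,d\xi$ for medium size solutions of the Muskat equation in 2D and 3D. The decay rates, including the endpoint rate, come from integrating the pointwise estimate
$$
\big|\hat f(\xi,t)-e^{-t|\xi|}\hat f_0(\xi)\big|\le \frac12\, e^{-t|\xi|/3}\int|\eta|\,|\hat f_0(\eta)|^2\,d\eta ,
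$$
which holds when $\|f_0\|_1<1/2$. This estimate follows from one weighted $L^1$ inequality and one weighted $L^2$ inequality. The only earlier result on the Muskat equation that we use is the existence of the solution.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

In the Muskat problem, two immiscible incompressible fluids fill a porous medium and move according to Darcy's law. We take the viscosities equal, neglect surface tension, and place the heavier fluid underneath. The fluids are separated by the graph of a function $f(x,t)$ with $x\in\R^d$, where $d=1$ for the 2D problem and $d=2$ for the 3D problem. Once the physical constants are absorbed into the time variable, the interface equation \cite{CG07} reads
$$
f_t(x,t)=\frac{1}{\pi d}\,PV\!\int_{\R^d}\frac{(\nabla f(x,t)-\nabla f(x-y,t))\cdot y}{\big[|y|^2+(f(x,t)-f(x-y,t))^2\big]^{\frac{d+1}{2}}}\,dy .
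$$

Write $y=r\omega$ with $r\in\R$ and $\omega\in\Sph$, where $\mathbb S^0=\{\pm1\}$ carries counting measure. Each $y\ne0$ is covered twice. Put
$$
\triangle_{r,\omega}f(x)\eqdef\frac{f(x)-f(x-r\omega)}{r}.
$$
Separating the linear part, with $\Lambda=(-\Delta)^{1/2}$, we arrive at
\begin{equation}\label{muskat}
f_t=-\Lambda f-N(f),\qquad f(x,0)=f_0(x),
\end{equation}
where
\begin{equation}\label{Nf}
N(f)=\frac{1}{2\pi d}\int_{\Sph}\int_{\R}(\omega\cdot\nabla\triangle_{r,\omega}f)
\Big(1-\big(1+(\triangle_{r,\omega}f)^2\big)^{-\frac{d+1}{2}}\Big)\,dr\,d\omega .
\end{equation}
These are the equations studied in \cite{CCGS,CCGRPS,PS}, written so that both dimensions can be handled together.

\section{Main Results}

After fixing notation, we state the decay theorem and the pointwise estimate behind it. We then describe the earlier work and the idea of the proof.

\subsection{Notation}
Throughout, $d\in\{1,2\}$ and
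$$
\hat f(\xi)\eqdef(2\pi)^{-d}\int_{\R^d}f(x)e^{-ix\cdot\xi}\,dx .
$$
Thus $\widehat{\Lambda f}=|\xi|\hat f$ and $\widehat{fg}=\hat f*\hat g$. (The definition displayed in \cite{PS} places the factor $2\pi$ differently, but the estimates and constants of \cite{CCGRPS,PS} are computed with these two identities.) With $C_j=\{2^{j-1}\le|\xi|<2^j\}$, set
$$
\|f\|_s\eqdef\int_{\R^d}|\xi|^s|\hat f(\xi)|\,d\xi,
\qquad
\|f\|_{s,\infty}\eqdef\sup_{j\in\mathbb Z}\int_{C_j}|\xi|^s|\hat f(\xi)|\,d\xi .
$$
Clearly $\|f\|_{s,\infty}\le\|f\|_s$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|f\|_s\lesssim\|f\|_{H^l}\qquad\text{for } 0\le s<l-d/2 .
\end{equation}
Constants implicit in $\lesssim$ never depend on time. We write $\ast^n u$ for the convolution of $n$ copies of $u$. Finally, we attach to the initial data the number
$$
A\eqdef\frac12\int_{\R^d}|\xi|\,|\hat f_0(\xi)|^2\,d\xi\lesssim\|f_0\|_{H^{1/2}}^2 .
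$$

\subsection{Main theorem}
The solutions under study are provided by the following result of Constantin, C\'ordoba, Gancedo, Rodr\'iguez-Piazza and Strain \cite[Theorem 3.1 and the remarks after it]{CCGRPS}.

\begin{thm}\label{existence}
Let $l\ge d+1$, and let $f_0\in H^l(\R^d)$ satisfy $\|f_0\|_1<k_0$, where
\begin{align*}
2\sum_{n\ge1}(2n+1)^{1+\delta}k_0^{2n}&\le1\quad\text{for some }\delta\in(0,\tfrac12), &&\text{if }d=1,\\
\pi\sum_{n\ge1}(2n+1)^{1+\delta}\frac{(2n+1)!}{(2^nn!)^2}k_0^{2n}&\le1\quad\text{for some }\delta\in(0,1), &&\text{if }d=2.
\end{align*}
Then \eqref{muskat} has a unique solution with $f\in C([0,T];H^l(\R^d))$ for all $T>0$.
\end{thm}

In either dimension, the term $n=1$ alone forces
\begin{equation}\label{size}
\|f_0\|_1<1/\sqrt6<1/2 .
\end{equation}
We need nothing else about $k_0$. Our goal is the following theorem.

\begin{thm}\label{mainthm}
Let $f$ be a solution given by Theorem \ref{existence}. Let $s>-d$ and suppose that $\|f_0\|_s<\infty$, which is automatic when $0\le s<l-1$. Then for all $t\ge0$,
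\begin{equation}\label{uniform}
\|f\|_s(t)\lesssim1 .
\end{equation}
If in addition $-d\le\nu<s$ and $\|f_0\|_{\nu,\infty}<\infty$, in particular if $\|f_0\|_\nu<\infty$, then
\begin{equation}\label{decay}
\|f\|_s(t)\lesssim(1+t)^{-s+\nu}.
\end{equation}
The constant in \eqref{uniform} depends only on $s$, $\|f_0\|_s$ and $A$. The constant in \eqref{decay} depends also on $\nu$ and $\|f_0\|_{\nu,\infty}$.
\end{thm}

This contains the main theorem of Patel and Strain \cite{PS}, which asserts \eqref{uniform} for $-d<s<l-1$ and \eqref{decay} for $0\le s<l-1$. The constants produced by their proof involve $\|f_0\|_{H^l}$, and here the weaker quantity $A$ takes its place.

We derive the rates by comparing $f$ with the linear evolution at each frequency.

\begin{thm}\label{pointthm}
Let $f\in C([0,\infty);H^{d+1}(\R^d))$ solve \eqref{muskat}, with $\|f_0\|_1<1/2$. Then for every $t\ge0$ and almost every $\xi$,
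\begin{equation}\label{pointwise}
\big|\hat f(\xi,t)-e^{-t|\xi|}\hat f_0(\xi)\big|\le A\,e^{-t|\xi|/3}.
\end{equation}
\end{thm}

Multiplying by $|\xi|^s$ and integrating gives a corollary. It says that the nonlinear correction always decays at the endpoint rate, with no low frequency assumption on the data beyond $f_0\in L^2$.

\begin{cor}\label{linearcor}
In the setting of Theorem \ref{pointthm}, for all $s>-d$ and $t>0$,
$$
\|f(t)-e^{-t\Lambda}f_0\|_s\le A\,t^{-s-d}\int_{\R^d}|\xi|^se^{-|\xi|/3}\,d\xi .
$$
\end{cor}

Decay of $\|f\|_{L^\infty}$ at the rate $t^{-d}$, for data of one sign, was obtained by C\'ordoba and Gancedo \cite{CG09}. The monotonicity of $\|f\|_1$ was discovered in \cite{CCGS,CCGRPS}. The proof in \cite{PS} starts from that monotonicity and from the uniform $H^l$ bound of \cite{CCGRPS}, and it proceeds in stages. A decay lemma based on Fourier splitting gives a preliminary rate. That rate and the Hardy--Littlewood--Sobolev inequality give bounds for $-d<s<-d/2$, and a further argument covers $s=-d$. The decay lemma is then applied again, after a waiting time if $s>1$.

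The work closest to ours is that of Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS}. They allow a viscosity jump and prove $L^1$ and $L^2$ estimates for $\hat f$ with a weight $e^{ct|\xi|}$. They insert these into the decay lemma and obtain, for data in $L^2$, the rate $t^{-s-d/2+\lambda}$ for every $\lambda>0$. The decay lemma is also the route taken in \cite{PSh}.

\subsection{Strategy of proof}
Consider $U=e^{t|\xi|/3}|\xi||\hat f|$. The weighted nonlinearity $e^{t|\xi|/3}|\widehat{N(f)}|$ is bounded by a series $S$ of convolution powers of $U$. An $L^1$ estimate keeps $\|U\|_{L^1}$ below $1/2$, and then Young's inequality gives $\|S\|_{L^\infty}\lesssim\|U\|_{L^2}^2$. The main observation is that $\|U\|_{L^2}^2$ is exactly the dissipation of the weighted $\dot H^{1/2}$ energy. It is therefore integrable in time, before any decay rate is known. Duhamel's formula now gives \eqref{pointwise}, and no decay lemma, uniform $H^l$ bound or iteration of rates is needed. The uniform bounds for $s>1$ come from the same $L^1$ estimate, with a factor $(1+\epsilon|\xi|)^{s-1}$ included in the weight.

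Several ingredients are borrowed, although we prove each of them below. Apart from the constants and the polynomial factor, our two weighted estimates are those of \cite{GGPS}. Exponential weights go back to \cite{DR,FT} and were applied to the Muskat problem in \cite{BSW}. Oliver and Titi \cite{OT} used them to obtain decay of higher derivatives. Bounding the Fourier transform of a nonlinearity in $L^\infty$ by $L^2$ norms, and comparing with the linear flow, are classical for the Navier--Stokes equations \cite{Schonbek,Wiegner}. An unweighted $L^\infty$ bound of this kind appears in the endpoint argument of \cite{PS}. What we add is the direct passage to \eqref{pointwise}, the use of the polynomial factor, and a sharper multiplier bound which gives the same numerical constants in both dimensions.

\subsection{Outline of the rest of the article}
Section \ref{sec.N} bounds the Fourier transform of the nonlinearity. Section \ref{sec.decay} contains the two weighted estimates and the proofs of Theorems \ref{pointthm} and \ref{mainthm}.

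\section{Fourier Bounds for $N(f)$}\label{sec.N}

In this section we bound $|\widehat{N(f)}|$ by convolution powers of $|\xi||\hat f|$. Such a bound, with larger coefficients, is due to \cite{CCGS,CCGRPS}.

The operator $\triangle_{r,\omega}$ has symbol $m(\omega\cdot\xi,r)$, where
$$
m(\eta,r)\eqdef\frac{1-e^{-ir\eta}}{r}.
$$
Since $|m(\eta,r)|\le\min\{|\eta|,2/|r|\}$, we have
\begin{equation}\label{mbound}
|m(\omega\cdot\xi,r)|\le|\xi|\qquad\text{and}\qquad|m(\omega\cdot\xi,r)|\le\frac{2+|\xi|}{1+|r|}.
\end{equation}
We first integrate a product of these symbols in $r$. The expression of this integral as a convolution of indicator functions is also used in \cite{Paduro}.

\begin{lemma}\label{multiplier}
Let $n\ge1$, let $\eta_0,\dots,\eta_{2n}\in\R$, and put $\eta=\eta_0+\dots+\eta_{2n}$. Then
$$
\Big|\eta\int_\R\prod_{j=0}^{2n}m(\eta_j,r)\,dr\Big|\le2\pi\prod_{j=0}^{2n}|\eta_j| .
$$
\end{lemma}

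\begin{proof}
We may assume that no $\eta_j$ vanishes. Let $p_j$ be the uniform probability density on the interval with endpoints $0$ and $\eta_j$, so that $m(\eta_j,r)=i\eta_j\int e^{-irz}p_j(z)\,dz$. Then $p=p_0*\dots*p_{2n}$ is a continuous probability density, and Fourier inversion gives
$$
\int_\R\prod_{j=0}^{2n}m(\eta_j,r)\,dr=2\pi\,p(0)\prod_{j=0}^{2n}(i\eta_j).
$$
It remains to show that $|\eta|\,p(0)\le1$.

Suppose a bounded function $q$ is even, and nonincreasing on $[0,\infty)$. Then $z\mapsto\int_{z-b}^{z+b}q$ has the same properties for any $b>0$, since its derivative $q(z+b)-q(|z-b|)$ is nonpositive for $z\ge0$. Each $p_j(\cdot+\eta_j/2)$ is a positive multiple of the indicator of a symmetric interval. By induction, $p(\cdot+\eta/2)$ is even, and nonincreasing on $[0,\infty)$. Hence $p\ge p(0)$ between $0$ and $\eta$, and $|\eta|\,p(0)\le\int p=1$.
\end{proof}

\begin{lemma}\label{Nlemma}
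Let $g\in H^{d+1}(\R^d)$ be real valued with $\|g\|_1<1$. Then almost everywhere
$$
|\widehat{N(g)}|\le\sum_{n\ge1}\frac{2}{2n+1}\ast^{2n+1}\big(|\xi||\hat g|\big).
$$
\end{lemma}

\begin{proof}
For $|z|<1$ we have $1-(1+z^2)^{-(d+1)/2}=\sum_{n\ge1}(-1)^{n+1}a_nz^{2n}$, where $a_n=1$ if $d=1$ and $a_n=(2n+1)!/(2^nn!)^2$ if $d=2$. In both cases $a_n\le 2n+1$ and $a_n\int_{\Sph}|\omega_1|^{2n+1}d\omega=2d$. For $d=2$ the last identity is Wallis' integral. H\"older's inequality and rotation invariance therefore give
\begin{equation}\label{wallis}
a_n\int_{\Sph}\prod_{j=0}^{2n}|\omega\cdot\xi_j|\,d\omega\le2d\prod_{j=0}^{2n}|\xi_j| .
\end{equation}

Because $|\triangle_{r,\omega}g|\le\|g\|_1<1$, we can expand \eqref{Nf} as
$$
N(g)=\sum_{n\ge1}\frac{(-1)^{n+1}}{2n+1}\,\frac{a_n}{2\pi d}\int_{\Sph}\int_\R\omega\cdot\nabla\big[(\triangle_{r,\omega}g)^{2n+1}\big]\,dr\,d\omega .
$$
Taking the Fourier transform, with $\xi_0=\xi-\xi_1-\dots-\xi_{2n}$, we get
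$$
\widehat{N(g)}(\xi)=\sum_{n\ge1}\frac{(-1)^{n+1}}{2n+1}\int M_n\prod_{j=0}^{2n}\hat g(\xi_j)\,d\xi_1\cdots d\xi_{2n},
$$
where
$$
M_n=\frac{a_n}{2\pi d}\int_{\Sph}i\,(\omega\cdot\xi)\int_\R\prod_{j=0}^{2n}m(\omega\cdot\xi_j,r)\,dr\,d\omega .
$$
Lemma \ref{multiplier} and \eqref{wallis} show that $|M_n|\le2\prod_{j}|\xi_j|$, which is the claim.

To justify the interchanges, apply the second bound in \eqref{mbound} to two factors, one of them the differentiated factor if there is one, and apply the first bound to the others. This shows that both
$$
\big\|(\nabla\triangle_{r,\omega}g)(\triangle_{r,\omega}g)^{2n}\big\|_{L^2}
\quad\text{and}\quad
\int\prod_{j=0}^{2n}|m(\omega\cdot\xi_j,r)\hat g(\xi_j)|\,d\xi_1\cdots d\xi_{2n}
$$
are at most $C\|g\|_{H^{d+1}}^2\|g\|_1^{2n-1}(1+|r|)^{-2}$. So the expansion of $N(g)$ converges absolutely in $L^2$, and Fubini's theorem applies for each $\xi$.
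\end{proof}

\section{Decay in 2D and 3D}\label{sec.decay}

In this section $f\in C([0,\infty);H^{d+1}(\R^d))$ is a solution of \eqref{muskat}. We derive one differential inequality at each frequency, integrate it in two ways, and deduce the theorems.

\subsection{The Weighted Inequality}
Fix $a\ge0$ and $\epsilon,R>0$, and write $|\xi|_R=\min\{|\xi|,R\}$. Define
$$
W(\xi,t)\eqdef(1+\epsilon|\xi|_R)^a\,e^{t|\xi|_R/3}
$$
and
$$
G\eqdef W|\hat f|,\qquad U\eqdef|\xi|\,G,\qquad S\eqdef\sum_{n\ge1}\frac{2}{2n+1}\ast^{2n+1}U .
$$
The cutoff $R$ makes $W$ and $\partial_tW$ bounded on bounded time intervals. By \eqref{CS}, the map $t\mapsto U(t)$ is then continuous into $L^1\cap L^2$. Since $|\cdot|_R$ is subadditive, we also have $W(\xi+\eta,t)\le W(\xi,t)W(\eta,t)$.

Consider a time interval $[0,T]$ on which $\|U\|_{L^1}\le1/2$. There $\|f\|_1\le1/2$, so Lemma \ref{Nlemma} and the submultiplicativity of $W$ give
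\begin{equation}\label{WN}
W|\widehat{N(f)}|\le S .
\end{equation}
Young's convolution inequality and $\frac2{2n+1}\le\frac23$ give
\begin{align}
\|S\|_{L^2}&\le\frac23\sum_{n\ge1}\|U\|_{L^1}^{2n}\,\|U\|_{L^2}\le\frac29\|U\|_{L^2},\label{S2}\\
\|S\|_{L^\infty}&\le\frac23\sum_{n\ge1}\|U\|_{L^1}^{2n-1}\|U\|_{L^2}^2\le\frac49\|U\|_{L^2}^2 .\label{Sinf}
\end{align}
In particular, the right side of \eqref{muskat} is bounded in $L^2$ on $[0,T]$. We may therefore take $t\mapsto\hat f(\xi,t)$ to be absolutely continuous for almost every $\xi$, with
\begin{equation}\label{ode}
\partial_t\hat f=-|\xi|\hat f-\widehat{N(f)} .
\end{equation}
Hence $\partial_t|\hat f|\le-|\xi||\hat f|+|\widehat{N(f)}|$. Combining this with \eqref{WN} and $\partial_tW\le\frac13|\xi|W$, we obtain
\begin{equation}\label{key}
\partial_tG+\frac23\,U\le S\qquad\text{a.e. in }\R^d\times[0,T].
\end{equation}

\subsection{Uniform Bounds in $L^1$}
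We now show that \eqref{WN}--\eqref{key} hold for all time.

\begin{prop}\label{L1prop}
Suppose that
\begin{equation}\label{datacond}
\int_{\R^d}(1+\epsilon|\xi|)^a\,|\xi||\hat f_0(\xi)|\,d\xi<\frac12 .
\end{equation}
Then $\|U(t)\|_{L^1}<1/2$ for all $t\ge0$ and all $R>0$.
\end{prop}

\begin{proof}
The bound holds at $t=0$. If it fails later, let $T$ be the first time at which $\|U(T)\|_{L^1}=1/2$. For $M>0$, the subadditivity of $|\cdot|_M$ gives, on $[0,T]$,
$$
\int|\xi|_M\,S\,d\xi\le\sum_{n\ge1}2\,\|U\|_{L^1}^{2n}\int|\xi|_M\,U\,d\xi\le\frac23\int|\xi|_M\,U\,d\xi\le\frac M3 .
$$
Multiply \eqref{key} by $|\xi|_M$ and integrate over $\R^d\times[0,T]$. The term with $S$ is absorbed by the term with $U$, and we are left with
$$
\int|\xi|_M\,G(\xi,T)\,d\xi\le\int|\xi|_M\,G(\xi,0)\,d\xi .
$$
Letting $M\to\infty$ yields $\|U(T)\|_{L^1}\le\|U(0)\|_{L^1}<1/2$, a contradiction.
\end{proof}

\subsection{The Pointwise Estimate}
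The second way of integrating \eqref{key} is against $U$ itself.

\begin{proof}[Proof of Theorem \ref{pointthm}]
Take $a=0$. Then \eqref{datacond} holds and $G(\xi,0)=|\hat f_0(\xi)|$. Multiply \eqref{key} by $U=|\xi|G$, integrate, and use \eqref{S2}:
$$
\frac12\int|\xi|\,G(\xi,t)^2\,d\xi+\frac23\int_0^t\|U\|_{L^2}^2\,d\tau\le A+\frac29\int_0^t\|U\|_{L^2}^2\,d\tau .
$$
All the terms are finite, and $\frac23-\frac29=\frac49$. By \eqref{Sinf} it follows that
$$
\int_0^t\|S\|_{L^\infty}\,d\tau\le\frac49\int_0^t\|U\|_{L^2}^2\,d\tau\le A .
$$
Duhamel's formula for \eqref{ode}, together with \eqref{WN}, now gives
$$
\big|\hat f(\xi,t)-e^{-t|\xi|}\hat f_0(\xi)\big|
\le\int_0^te^{-(t-\tau)|\xi|}\,e^{-\tau|\xi|_R/3}\,S(\xi,\tau)\,d\tau
\le A\,e^{-t|\xi|_R/3}.
$$
Letting $R\to\infty$ through the integers proves \eqref{pointwise}.
\end{proof}

\subsection{General Decay Estimates}
It remains to read off the bounds on $\|f\|_s$.

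\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{size}, Theorem \ref{pointthm} applies, and Proposition \ref{L1prop} with $a=0$ gives $\|f\|_1(t)<1/2$.

We first prove \eqref{uniform}. If $-d<s\le1$, we use \eqref{pointwise} for $|\xi|\le1$ and $|\xi|^s\le|\xi|$ for $|\xi|>1$, which gives
$$
\|f\|_s(t)\le\|f_0\|_s+A\int_{|\xi|\le1}|\xi|^s\,d\xi+\frac12 .
$$
If $s>1$, take $a=s-1$. There is a constant $K_s$ such that $(1+x)^a\le\frac{11}{10}+K_sx^a$ for all $x\ge0$. By \eqref{size}, the integral in \eqref{datacond} is then at most
$$
\frac{11}{10\sqrt6}+K_s\,\epsilon^{s-1}\|f_0\|_s .
$$
The first term is less than $0.45$, so \eqref{datacond} holds for some $\epsilon>0$ depending only on $s$ and $\|f_0\|_s$. Letting $R\to\infty$ in Proposition \ref{L1prop} gives $\epsilon^{s-1}\|f\|_s(t)\le1/2$. This proves \eqref{uniform}.

For $t\le1$, the estimate \eqref{decay} follows from \eqref{uniform}. Let $t\ge1$. Summing over the annuli $C_j$, we find
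$$
\|e^{-t\Lambda}f_0\|_s\le\|f_0\|_{\nu,\infty}\;t^{-s+\nu}\sum_{j\in\mathbb Z}(2^jt)^{s-\nu}e^{-2^{j-1}t}.
$$
The $j$-th term of the sum is $\lesssim\min\{(2^jt)^{s-\nu},(2^jt)^{-1}\}$. Since $s>\nu$, the sum is bounded independently of $t$. Corollary \ref{linearcor} and $\nu\ge-d$ now give
$$
\|f\|_s(t)\lesssim\|f_0\|_{\nu,\infty}\,t^{-s+\nu}+A\,t^{-s-d}\lesssim(1+t)^{-s+\nu},
$$
which is \eqref{decay}.
\end{proof}

\end{document}
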